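\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Unimodular covers of lattice polytopes with long edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{abstract}
Let $P$ be a lattice polytope of dimension $d$. We show that $P$ is a union of
unimodular simplices if its edges have lattice length at least $28d$, and that
length $6$ is enough, in every dimension, if $P$ is a parallelepiped. Both bounds
are optimal up to a constant factor. We also disprove the conjecture that the edge
length needed for a simple polytope to be normal is bounded by the heights of the
Hilbert bases at its vertices.
\end{abstract}

\maketitle

All lengths below are lattice lengths. A lattice polytope has a \emph{unimodular
cover} if it is a union of unimodular simplices. This note contains three results.

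\begin{thm}\label{thm:boxes}
Let $k$ be a positive integer and $P$ a lattice polytope of dimension $d$ whose edges
have length at least $4(k+1)d$. Then $P$ is a union of $d$-dimensional lattice
parallelepipeds all of whose edges have length $k$.
\end{thm}

\begin{thm}\label{thm:cover}
A lattice polytope $P$ of dimension $d$ has a unimodular cover if\\
a) $P$ is a parallelepiped whose edges have length at least $6$, or\\
b) the edges of $P$ have length at least $28d$.
\end{thm}

\begin{thm}\label{thm:example}
For every odd $m\geq 3$ there is a non-normal lattice simplex of dimension $4m-1$,
with all edges of length $m$, such that the Hilbert basis elements of the tangent
cones at its vertices have height at most $2$.
\end{thm}

Here $P$ is \emph{normal} if, for all $j\geq1$, every lattice point of $jP$ is a sum
of $j$ lattice points of $P$. Either kind of cover implies this. The \emph{height} on
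a simplicial cone is the linear form equal to $1$ on the primitive generators.

It was conjectured in \cite[p.~2310]{mfo} (see also \cite[\S1]{gub}) that simple
lattice polytopes with long edges are normal and, more precisely, that it suffices
for the edge lengths to be at least the largest height of a Hilbert basis element at
a vertex. Theorem \ref{thm:example} shows that the precise form is false. Gubeladze
\cite{gub} proved normality for edges of length at least $4d(d+1)$, which Haase and
Hofmann \cite{hh} lowered to $2d(d+1)$. He also covered \emph{simplices} with edges of
length at least $d(d+1)$ by lattice parallelepipeds. Theorem \ref{thm:boxes} gives
both conclusions for all polytopes at length $8d$.

Uniform bounds for unimodular covers were obtained for dilates $cP$, beginning with
Bruns and Gubeladze \cite{bg}. Oertel and Wengiel \cite{ow} recently proved that
$c\geq 2d$ suffices, which for dilates is better than Theorem \ref{thm:cover}b). There
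are lattice $d$-simplices whose $(d-2)$-nd dilate is not normal (\cite{ew}, see
\cite[Lemma 2.1]{ow}). So the edge length needed for normality, or for either kind of
cover, grows exactly linearly with $d$.

We have not determined the best constants. In particular, Codenotti and Santos
\cite[Question 1.5]{cs} ask whether Theorem \ref{thm:cover}a) holds with $1$ in place
of $6$, and prove that it does for $d=3$. The analogous question for simplicial cones
goes back to Seb\H{o} \cite{sebo}; see \cite[\S1]{ow}. We answer these two questions
only up to the factor $6$.

\section{}

In this section $R$ is a polytope in the hyperplane of $\R^{d+1}$ on which the last
coordinate is $1$. We call the last coordinate of a vector its \emph{mass}, and write
$C(S)$ for the set of non-negative linear combinations of elements of $S$.

\begin{lem}\label{lem:heavy}
Let $S\subset R$, let $G$ be a face of $R$, and let $y\in C(S)\cap C(G)$ have mass at
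least $\dim G+1$. Then $y-q\in C(S)\cap C(G)$ for some $q\in S\cap G$.
\end{lem}

\begin{proof}
As $G$ is a face, $y\in C(S\cap G)$. By Carath\'eodory's theorem $y$ is a non-negative
combination of at most $\dim G+1$ points of $S\cap G$. The coefficients add up to the
mass of $y$, so one of them is at least $1$.
\end{proof}

By a \emph{flat} we mean an affine subspace $A$ of the affine hull of $R$ which
contains a vertex of $R$. Let $V(A)$ be the set of vertices of $R$ in $A$, let $M(A)$
be the set of midpoints of the edges of $R$ with exactly one endpoint in $A$, and put
\[
Q(A)=C\bigl(V(A)\cup M(A)\bigr).
\]
This cone contains the midpoint of every edge with an endpoint in $A$, so
$A\subset A'$ implies $Q(A)\subset Q(A')$.

\begin{lem}\label{lem:exit}
If a non-zero $y\in Q(A)$ is a limit of points of $C(R)\setminus Q(A)$, then
$y\in C(M(A))$.
\end{lem}

\begin{proof}
We may assume that $y$ has mass $1$. If $y\notin C(M(A))$, there is an affine function
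$f$ with $f(y)<0$ and $f>0$ on $M(A)$. Since $y\in Q(A)$, the function $f$ is negative
at some point of $V(A)$.

The vertices of $R$ with $f\leq0$ span a connected subgraph of the graph of $R$,
because each of them has a descending path to the face on which $f$ is minimal. No
edge of this subgraph has its midpoint in $M(A)$. Hence all these vertices lie in $A$.

Any other vertex $p$ of the polytope $R\cap\{f\leq 0\}$ lies on an edge $[v,v']$ of
$R$ with $f(v)<0=f(p)<f(v')$. If $v'\in A$ then $p\in Q(A)$. If $v'\notin A$ then $f$
is positive at the midpoint of the edge, so $p$ lies between $v$ and the midpoint, and
again $p\in Q(A)$. Thus $Q(A)$ contains $R\cap\{f\leq0\}$, and with it a neighbourhood
of $y$ in $C(R)$. This contradicts the hypothesis.
\end{proof}

A \emph{frame} is a flat $A$ together with edges $E_1,\dots,E_r\subset A$ of $R$ whose
directions form a basis of the linear space parallel to $A$. We write $c_i$ for the
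midpoint of $E_i$. If $c\in M(A)$ is the midpoint of the edge $E$, we can
\emph{enlarge} the frame by $c$: we put $E_{r+1}=E$ and replace $A$ by the affine hull
of $A\cup E$.

The next proof starts by taking a vertex of a fibre of the addition map, as
Fakhruddin \cite{fak} does for polygons. See Dobbins \cite{dob} for more general
decompositions of a point into points on faces of small dimension.

\begin{lem}\label{lem:frame}
Let $x\in C(R)$ have mass $N>0$, where $N\geq 4\dim R$. Then there is a frame such that
$x-(c_1+\dots+c_r)\in Q(A)$.
\end{lem}

\begin{proof}
We use induction on $n=\dim R$, the case $n=0$ being trivial. Let $(p,q)$ be a vertex
of the non-empty polytope
\[
\{(p,q)\in R\times R \mid \tfrac N2(p+q)=x\}.
\]
The smallest faces of $R$ containing $p$ and $q$ have no common direction $u\neq0$,
for otherwise this polytope would contain $(p,q)\pm\epsilon(u,-u)$ for small
$\epsilon$. So we may assume that $p$ lies in a face of dimension at most $n/2$. The
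induction hypothesis applies to $\frac N2p$ and this face. A frame of the face is a
frame of $R$, and $Q(A)$ can only grow when it is formed in $R$. Hence the condition
\[
y(t):=\tfrac N2(p+tq)-(c_1+\dots+c_r)\in Q(A)
\]
holds for some frame and $t=0$.

Among the frames for which it holds for some $t\in[0,1]$ choose one with $r$ maximal,
and then take the largest such $t$. Suppose that $t<1$. The mass of $y(t)$ is at least
$2n-r>0$, and $y(t')\in C(R)\setminus Q(A)$ for $t<t'\leq1$. By Lemma \ref{lem:exit},
$y(t)\in C(M(A))$. In particular $M(A)\neq\emptyset$, so $r\leq n-1$ and $y(t)$ has
mass at least $n+1$. Lemma \ref{lem:heavy} gives $c\in M(A)$ with $y(t)-c\in Q(A)$.
Enlarging the frame by $c$ contradicts the maximality of $r$. Therefore $t=1$.
\end{proof}

\begin{lem}\label{lem:decomp}
Let $\dim R=d\geq1$ and let $x\in C(R)$ have mass $4d$. Then there are a frame and a
decomposition
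\begin{equation}\label{eq:decomp}
x=c_1+\dots+c_r+p_1+\dots+p_s+y
\end{equation}
such that $y\in C(R\cap A)$ and each $p_j$ lies between a vertex $v_j\in V(A)$ and the
midpoint of an edge at $v_j$.
\end{lem}

\begin{proof}
Consider all choices of a frame, a decomposition \eqref{eq:decomp} with the $p_j$ as
stated, and a face $G$ of $R$, such that
\[
y\in Q(A)\cap C(G)\qquad\text{and}\qquad s\leq d+r-\dim G .
\]
Lemma \ref{lem:frame} provides one, with $s=0$ and $G=R$. Take one for which
$r-\dim G$ is maximal. It suffices to show that $G\subset A$.

Suppose not. Then $r\leq d-1$, and the mass of $y$ is
\[
4d-r-s\geq 3d-2r+\dim G\geq \dim G+2 .
\]
There is no $c\in M(A)$ with $y-c\in Q(A)\cap C(G)$, since enlarging the frame by $c$
would increase $r-\dim G$. So Lemma \ref{lem:heavy} gives a vertex $v\in V(A)\cap G$
with $y-v\in Q(A)\cap C(G)$. The edges of $G$ at $v$ affinely span $G$, so one of them
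is not contained in $A$. Let $c\in M(A)$ be its midpoint, and let $p$ be the point of
$[v,c]$ furthest from $v$ such that $y-p\in Q(A)\cap C(G)$. We have just seen that
$p\neq c$. Put $p_{s+1}=p$, and note that $y-p$ has mass at least $\dim G+1$.

If $y-p$ lies in the cone over a proper face of $G$, we replace $G$ by that face and
$y$ by $y-p$. Otherwise $y-p$ is in the relative interior of $C(G)$, so moving $p$
slightly towards $c$ produces points of $C(R)\setminus Q(A)$. Then $y-p\in C(M(A))$ by
Lemma \ref{lem:exit}, and Lemma \ref{lem:heavy} gives $c'\in M(A)$ with
$y-p-c'\in Q(A)\cap C(G)$. We enlarge the frame by $c'$ and replace $y$ by $y-p-c'$.

In both cases $s$ increases by $1$ and $r-\dim G$ by at least $1$. The new choice is
therefore admissible, which contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boxes}]
Let $P\subset\R^d$ with $d\geq1$, and put $N=4d$. Identify $P$ with
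$P\times\{N\}\subset\R^{d+1}$ and let $R=\frac1NP$. The edges of $R$ have length at
least $k+1$. Given $x\in P$, take the decomposition of Lemma \ref{lem:decomp}, and let
$u_i$ be a primitive lattice vector parallel to $E_i$.

The point $x_0=\sum c_i+\sum v_j+y$ lies in $NA$. So does a vertex of $P$, and the
$u_i$ span the space parallel to $A$. Hence $x_0+\sum a_iu_i$ is a lattice point for
suitable real $a_i$. Changing the $a_i$ by integers, we may assume that
$-\frac{k+1}2\leq a_i\leq-\frac{k-1}2$. Then the segment
\[
S_i=c_i+[a_i,a_i+k]\,u_i
\]
contains $c_i$ and is contained in $E_i$.

Write the edge belonging to $p_j$ as $v_j+[0,L_j]\,w_j$ with $w_j$ primitive. Then
$p_j=v_j+\phi_jw_j$ with $0\leq\phi_j\leq L_j/2$. The integer
$b_j=\max(k,\lceil\phi_j\rceil)$ is at most $L_j$, because $L_j\geq k+1\geq2$. So the
segment
\[
T_j=v_j+[b_j-k,b_j]\,w_j
\]
contains $p_j$ and is contained in $R$.

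It follows that $x\in\sum S_i+\sum T_j+y\subset NR=P$. This Minkowski sum has the form
$z_0+\sum_l[0,k]z_l$, where $z_0$ is a lattice point and the $z_l$ are the vectors
$u_i$ and $w_j$. Choose a vertex of the polytope
$\{t\in[0,k]^{r+s}\mid z_0+\sum t_lz_l=x\}$. The $z_l$ with $0<t_l<k$ are then linearly
independent. Hence $x$ lies in a lattice parallelepiped contained in $P$, possibly of
dimension less than $d$, whose edges have length $k$. There are finitely many such
parallelepipeds. Those of dimension $d$ therefore cover a dense closed subset of $P$,
which is all of $P$.
\end{proof}

\section{}

By Theorem \ref{thm:boxes} with $k=6$, part b) of Theorem \ref{thm:cover} follows from
part a). To prove a) we project along the largest coordinate, lift a basis, and correct
it by subdividing or by raising lifts one at a time. These operations are those of
\cite[Lemmas 3.1 and 4.1]{ow}; see also \cite[Lemma 5.1]{bg}. In \cite{ow} they are used
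to bound the sum of the coordinates of each basis vector. We have to bound each
coordinate separately, and this requires the stronger induction hypothesis of Lemma
\ref{lem:cone}.

The \emph{weight} of a non-negative linear combination is the sum of its coefficients.

\begin{lem}\label{lem:shear}
Let $x=\lambda_1v_1+\dots+\lambda_rv_r+\beta b$ with $\lambda_i,\beta\geq0$ and
$\lambda=\sum\lambda_i>0$. Put $q=\lfloor\beta/\lambda\rfloor$. Then, for some $j$, the
point $x$ is a non-negative combination of weight $\lambda$ of the $r+1$ vectors
\[
v_1+(q+1)b,\ \dots,\ v_j+(q+1)b,\quad v_j+qb,\ \dots,\ v_r+qb .
\]
These generate the same group as $v_1,\dots,v_r,b$. Their differences generate the same
group as $b$ and the differences of the $v_i$.
\end{lem}

\begin{proof}
Choose $j$ such that $\gamma=\beta-q\lambda-(\lambda_1+\dots+\lambda_{j-1})$ lies in
$[0,\lambda_j]$, and use the coefficients
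$\lambda_1,\dots,\lambda_{j-1},\gamma,\lambda_j-\gamma,\lambda_{j+1},\dots,\lambda_r$.
The last two assertions hold because $b$ is a difference of two of the new vectors.
\end{proof}

Let $\Lambda\subset\R^n$ be a lattice containing $\Z^n$, and let
$\pi:\R^n\to\R^{n-1}$ forget the last coordinate. Then $\pi(\Lambda)$ is a lattice
containing $\Z^{n-1}$, and the kernel of $\pi$ on $\Lambda$ is generated by a vector
$\delta e_n$ with $0<\delta\leq1$.

\begin{lem}\label{lem:lift}
Let $x\in\R^n$, and suppose that $\pi(x)$ is a non-negative combination of weight
$\lambda>0$ of $v_1,\dots,v_r\in\pi(\Lambda)$. Then $x$ is a non-negative combination of
weight $\lambda$ of $r+1$ vectors of $\Lambda$, each of which projects to some $v_i$ and
has last coordinate within $1$ of $x_n/\lambda$. If the $v_i$ form a basis (resp.\ the
vertices of a full-dimensional unimodular simplex), then so do the new vectors.
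\end{lem}

\begin{proof}
Let $\lambda_i$ be the coefficients. Lift $v_i$ to $\tilde v_i\in\Lambda$ with last
coordinate in $(x_n/\lambda-\delta,\,x_n/\lambda]$. Then
$x=\sum\lambda_i\tilde v_i+\beta\delta e_n$ with $0\leq\beta<\lambda$. Apply Lemma
\ref{lem:shear}, in which now $q=0$.
\end{proof}

Let $\|\cdot\|$ be the maximum norm and put $\mu(v)=\min(1,\|v\|)$. We call $v$
\emph{short} if $\|v\|<1$. A short basis vector may carry a very large coefficient. The
next lemma allows us to lift such a vector.

\begin{lem}\label{lem:plane}
Let $\Gamma\subset\R^2$ be the lattice generated by $(s,t)$ and $(0,\delta)$, where
$0<s,\delta\leq1$. Let $\xi=(\sigma,\tau)$ with $\sigma>0$ and $\tau\geq\sigma/2$. Then
$\Gamma$ has a basis $y,z\in[0,3]^2$, not both short, such that $\xi=\alpha y+\gamma z$
with $\alpha,\gamma\geq0$ and $\alpha\mu(y)+\gamma\mu(z)\leq\|\xi\|$.
\end{lem}

\begin{proof}
We may assume that $-\delta<t\leq0$. Start with $y=(0,\delta)$ and $z=(s,t)$, whose cone
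contains $\xi$. To \emph{subdivide} is to replace $y$ or $z$ by $y+z$ in such a way that
the cone still contains $\xi$. At all times $y_1$ and $z_1$ are non-negative integer
multiples of $s$, and
\begin{equation}\label{eq:det}
z_1\geq s,\qquad y_2z_1-y_1z_2=s\delta,\qquad y_2\geq y_1/2 ,
\end{equation}
the last because the slope of $y$ is at least that of $\xi$. Moreover either
$y_1\geq s$, or $y=(0,\delta)$ and $z_1=s$. Subdividing makes the cone strictly smaller,
so it can be done only finitely often while $y$ and $z$ stay in a bounded set.

First subdivide as long as $z_2<0$. During this stage $0\leq y_2\leq1$ and $z_2>-1$.
Before each step \eqref{eq:det} gives $y_1\leq2$ and
$y_1z_1\leq2y_2z_1\leq2s$, hence also $z_1\leq2$. From $(2-y_1)(2-z_1)\geq0$ we get
$y_1+z_1\leq2+y_1z_1/2\leq3$. So the stage ends, with $y,z\in[0,3]\times[0,1]$.

Call the pair \emph{aligned} if there is an $i\in\{1,2\}$ with $\mu(y)\leq y_i$ and
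$\mu(z)\leq z_i$. Now subdivide as long as both vectors are short or the pair is not
aligned. We check that $y+z\in[0,3]^2$ at each step. This is clear if both are short.

If the pair is not aligned, then $\mu$ exceeds the first coordinate on one of the vectors
and the second coordinate on the other. The former lies above the diagonal and the latter
below it, so by \eqref{eq:det} they are $y$ and $z$ respectively. Thus
$y_1<\min(1,y_2)$ and $z_2<\min(1,z_1)$. The identity
\[
(y_2-y_1)z_1+(z_1-z_2)y_1=s\delta
\]
shows that $y_2-y_1\leq1$, and that $z_1-z_2\leq1$ or $z_1=s$. Hence $y_2<2$ and $z_1<2$,
and $y+z\in[0,3]^2$.

So this stage also ends, with an aligned pair whose members are not both short. For such
a pair $\alpha\mu(y)+\gamma\mu(z)\leq\xi_i\leq\|\xi\|$.
\end{proof}

\begin{lem}\label{lem:cone}
Let $x\in\R^n$ have positive coordinates. Then $\Lambda$ has a basis
$v_1,\dots,v_n\in[0,6]^n$ such that\\
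1) $x=\sum\lambda_iv_i$ with $\lambda_i\geq0$ and $\sum\lambda_i\mu(v_i)\leq\|x\|$;\\
2) at most one basis vector is short, and if $b$ is short then all the basis vectors have
entries at most $3$ in the positions where $b$ is non-zero.
\end{lem}

\begin{proof}
We use induction, starting from the empty case $n=0$. After permuting the coordinates we
have $h:=x_n=\|x\|$. By the induction hypothesis
\[
\pi(x)=\sum\lambda_iv_i+\beta b,
\]
where the $v_i$ now denote the basis vectors of $\pi(\Lambda)$ which are not short, and
$b$ is the short one, if there is one. Put $\lambda=\sum\lambda_i$ and
$\sigma=\beta\|b\|$, with $\sigma=0$ if $b$ is absent. By 1), $\lambda+\sigma\leq h$.

If $b$ is present and $\sigma<2\lambda$, we remove it using Lemma \ref{lem:shear}. The
multiples of $b$ added to the $v_i$ have norm at most $\sigma/\lambda+\|b\|<3$, so by 2)
the new basis lies in $[0,6]^{n-1}$. It has no short vector, and the weight is still
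$\lambda$. We may therefore assume that $b$ is absent or that $\sigma\geq2\lambda$.

If $b$ is absent and $h\leq2\lambda$, we apply Lemma \ref{lem:lift}. Since
$1\leq h/\lambda\leq2$, the new coordinates lie in $[0,3]$. No vector is short and the
weight is $\lambda\leq h$, as required.

In the remaining cases lift each $v_i$ to $\tilde v_i\in\Lambda$ with last coordinate in
$[1,2)$. The last coordinate $\tau$ of $x-\sum\lambda_i\tilde v_i$ satisfies
\[
h-2\lambda\leq\tau\leq h-\lambda .
\]
If $b$ is absent and $h>2\lambda$, we complete the $\tilde v_i$ to a basis by
$\delta e_n$, whose coefficient is $\tau/\delta>0$. The sum in 1) is
$\lambda+\tau\leq h$, and 2) holds because all last coordinates are less than $2$.

Finally, suppose that $b$ is present and $\sigma\geq2\lambda$. Then $\sigma>0$, since
$\pi(x)\neq0$, and
\[
\tau\geq h-2\lambda\geq\sigma-\lambda\geq\sigma/2 .
\]
Put $s=\|b\|$. The map $\R^2\to\R^n$, $(\xi_1,\xi_2)\mapsto(\xi_1b/s,\,\xi_2)$, preserves
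norms and sends $(\sigma,\tau)$ to $x-\sum\lambda_i\tilde v_i$. As $b$ is primitive in
$\pi(\Lambda)$, the inverse image of $\Lambda$ is a lattice $\Gamma$ as in Lemma
\ref{lem:plane}. The images of the two vectors given by that lemma complete the
$\tilde v_i$ to a basis of $\Lambda$. The sum in 1) is at most
$\lambda+\max(\sigma,\tau)\leq h$. The two new vectors lie in $[0,3]^n$ and are not both
short. They vanish outside the last position and the positions where $b$ is non-zero, and
in all these positions the $\tilde v_i$ have entries at most $3$. This gives 2).
\end{proof}

In particular, every rational simplicial cone is covered by unimodular cones with
generators in $6\Pi$, where $\Pi$ is the parallelepiped spanned by its primitive
generators.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
As noted above, only a) has to be proved. Since $P$ contains finitely many lattice
simplices, it suffices to cover each interior point $x$. Take a vertex of $P$ as origin
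and the primitive edge vectors there as basis. Then $P=\prod[0,\ell_j]$ with
$\ell_j\geq6$, and the lattice $\Lambda$ contains $\Z^d$. Choose the vertex so that
$x_j\leq\ell_j/2$ for all $j$, and number the coordinates so that $x_j\leq1$ exactly when
$j\leq n$.

Apply Lemma \ref{lem:cone} to $x'=(x_1,\dots,x_n)$ and the projection of $\Lambda$ to
$\R^n$. With notation as in its proof,
\[
x'=(1-\lambda)\cdot0+\sum\lambda_iv_i+\beta b,\qquad\lambda+\sigma\leq1 .
\]
If $b$ is absent, $x'$ lies in the unimodular simplex with vertices $0$ and the $v_i$.
If $b$ is present, we apply Lemma \ref{lem:shear} to the vectors $0$ and $v_i$, whose
coefficients add up to $1$. This gives a unimodular $n$-simplex containing $x'$, and the
multiples of $b$ that occur have norm at most $\sigma+\|b\|\leq2$. In both cases the
simplex lies in $[0,6]^n$, in the second case by 2).

Now restore the coordinates $j=n+1,\dots,d$ one at a time, using Lemma \ref{lem:lift}
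with weight $1$. The $j$-th coordinates of the vertices lie in
$[x_j-1,x_j+1]\subset[0,\ell_j]$. We obtain a unimodular $d$-simplex which contains $x$
and is contained in $P$.
\end{proof}

\section{}

The example rests on a parity obstruction. That normality of $mP$ need not be monotone in
$m$ was shown by Cox, Haase, Hibi and Higashitani \cite{chhh}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
In $\R^{4m}$ put $g_j=\frac12(e_{4j-3}+e_{4j-2}+e_{4j-1}+e_{4j})$ for $1\leq j\leq m$, and
let $\Lambda$ be generated by $\Z^{4m}$ and the $g_j$. The sum of the coordinates is an
integer on $\Lambda$; call it the degree. Let $P$ be the simplex with vertices $me_i$,
taken with respect to the points of $\Lambda$ of degree $m$. The vectors $e_i-e_{i'}$ are
primitive in $\Lambda$, so all edges have length $m$.

The point $w=g_1+\dots+g_m$ is a lattice point of $2P$, and all its coordinates are
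$\frac12$. A point $z\in\Lambda$ with $0\leq z\leq w$ is therefore a sum of some of the
$g_j$, and has even degree. As $m$ is odd, $w$ is not a sum of two lattice points of $P$.

The lattice points $me_1$, $(m-1)e_1+e_i$ and $(m-2)e_1+g_j$ of $P$ affinely generate all
points of $\Lambda$ of degree $m$. So $P$ also fails to be normal in the weaker sense of
\cite{gub}, where the lattice is replaced by the one generated by the lattice points of
$P$.

By symmetry it is enough to examine the vertex $me_1$. Forgetting the first coordinate
identifies its tangent cone with the non-negative orthant, and the lattice of degree $0$
with the lattice generated by $e_2,\dots,e_{4m}$ and the images $\bar g_j$ of the $g_j$.
The $e_i$ remain primitive, so the height is the sum of the coordinates. Every lattice
point of the orthant is a sum of distinct $\bar g_j$ and a non-negative integer vector.
Hence the Hilbert basis is contained in the set of the $e_i$ and $\bar g_j$, whose heights
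are $1$, $\frac32$ and $2$.
\end{proof}

\end{document}
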